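\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\W}{\mathscr{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Tboot}{T_{(Boot)}}

\begin{document}

\title[A short proof of stable ODE-type blowup]{A short proof of stable ODE-type blowup for some quasilinear wave equations with derivative-quadratic nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Speck's stable ODE-type blowup theorem for the equations $-\partial_t^2\Phi+\W(\partial_t\Phi)\Delta\Phi=-(\partial_t\Phi)^2$ in three spatial dimensions. The first main idea is that $u=e^{-\Phi}$ solves a scalar equation $\partial_t^2u=b\,(u\Delta u-|\nabla u|^2)$, in which $b$ is positive and stays regular as $u$ reaches zero. The second is to apply to both $u$ and $b$ the inequality $|\nabla f|^2\le 2\|\nabla^2f\|_{L^\infty}f$ for non-negative functions. The degenerate wave energy then controls every error term, so nothing has to be absorbed into a friction integral, and the region near the singularity needs no separate treatment. We recover all conclusions of the original theorem, at the same regularity and under fewer hypotheses.
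\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The solutions $\ln\big((T-t)^{-1}\big)$ of the Riccati equation $\frac{d^2}{dt^2}\Phi=(\frac{d}{dt}\Phi)^2$ blow up at time $T$. A natural question is whether this kind of singularity survives when the ODE is embedded in a wave equation and the data are perturbed without symmetry. Speck \cite{Sp20} showed that it does for a class of quasilinear equations whose model member is
\[
-\partial_t^2\Phi+\frac{1}{1+\partial_t\Phi}\Delta\Phi=-(\partial_t\Phi)^2 .
\]
The wave speed vanishes at the singularity, so the energy loses control of the top-order spatial derivatives there. Most of the work in \cite{Sp20} goes into compensating for this loss. We show that the dangerous error terms degenerate at least as fast as the energy does, simply because two functions are positive. This reduces the theorem to an ordinary energy estimate.

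Our main theorem contains \cite[Theorem 7.1]{Sp20}; Remarks \ref{R:DATA} and \ref{R:COMPARE} match the two statements. No result of \cite{Sp20} is used. The only outside inputs are textbook Sobolev calculus and the local theory of non-degenerate wave equations. Numbered references to \cite{Sp20} are to the arXiv version of September 2017.

\subsection{Paper outline}
\begin{itemize}
\item Sect.~\ref{S:SETUP} derives the equation for $e^{-\Phi}$.
\item Sect.~\ref{S:DATA} describes the data and the bootstrap assumption.
\item Sect.~\ref{S:ENERGY} records the energy identity.
\item Sect.~\ref{S:APRIORI} proves the a priori estimates and contains the key step.
\item Sect.~\ref{S:LWP} recalls the local theory.
\item Sect.~\ref{S:MAIN} states and proves the main theorem.
\end{itemize}

\subsection{The class of wave equations under study}
On $\R^{1+3}$ we consider
\begin{equation}\label{E:WAVE}
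-\partial_t^2\Phi+\W(\partial_t\Phi)\Delta\Phi=-(\partial_t\Phi)^2,
\qquad (\Phi,\partial_t\Phi)|_{t=0}=(\phi,\psi),
\end{equation}
with a weight $\W$ as in Subsect.~\ref{SS:WEIGHT}. Examples are $(1+y)^{-n}$ and $(1+y^n)^{-1}$ for integers $n\ge1$, and $e^{-y}$. A \emph{classical solution} is a $C^2$ solution with $\partial_t\Phi>-1/2$.

\subsection{Rough summary of the results and discussion of the proof}

\subsubsection{Rough summary of the results}
The precise statement is Theorem \ref{T:MAIN}.

\begin{theorem}[\textbf{Stable ODE-type blowup} (rough version)]
Suppose that $\psi\ge-1/4$, that $A_*:=\max\psi>0$, and that $\|\nabla\phi\|_{H^5}+\|\nabla^2\psi\|_{H^3}$ is small in terms of $A_*$ and $\|\psi\|_{L^\infty}$. Then $\Phi$ and $\partial_t\Phi$ blow up at a time close to $A_*^{-1}$. The functions $\I=e^{\phi-\Phi}$ and $\I\partial_\mu\Phi$ remain regular up to that time, and the blowup takes place exactly where $\I$ vanishes.
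\end{theorem}

\subsubsection{The main ideas behind the proof}
The function $u=e^{-\Phi}$ satisfies
\[
\partial_t^2u=b\,(u\Delta u-|\nabla u|^2),
\]
where $b>0$ is a function of $(u,\partial_tu)$ whose derivatives stay bounded as $u\downarrow0$. If $\nabla u$ and $\nabla^2u$ remain small, then $u\approx1-t\psi$, and so $u$ reaches zero near time $A_*^{-1}$.

The task is therefore to propagate smallness. After $k$ differentiations, the energy controls $\sqrt{ub}\,\nabla^{k+1}u$, but not $\nabla^{k+1}u$ itself. The error terms that contain $\nabla^{k+1}u$ have the coefficients $b\nabla u$ and $u\nabla b$. A non-negative function $f$ with bounded Hessian satisfies $|\nabla f|\lesssim\sqrt f$. Applying this to $u$ and to $b$ gives
\[
b|\nabla u|+u|\nabla b|\lesssim b\sqrt u+u\sqrt b\lesssim\sqrt{ub},
\]
which is exactly the weight in the energy. The time derivative of $ub$ has a favorable sign up to an error $\Oh(ub)$. Gronwall's inequality now closes the estimate.

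In \cite{Sp20}, these error terms are instead absorbed into a spacetime friction integral. That requires a quantitative lower bound for $|\W'|$, and a collection of weight estimates that are proved separately where $\I$ is small and where it is not. Our argument needs neither. It also uses one scalar equation in place of a first-order system, and a single bootstrap inequality. We keep the friction integral only because its boundedness is one of the conclusions of \cite{Sp20}.

\subsection{Our proof in the context of prior work}
\begin{enumerate}
\item (\textbf{ODE-type breakdown for quasilinear equations}) The theorem is due to Speck \cite{Sp20}, and we know of no other proof of it. The idea of following a regular quantity until it vanishes is also his, and $u$ is his integrating factor up to a time-independent multiple. Lemma \ref{L:B} is a global form of his use of the variable $1/\partial_t\Phi$ near the singularity. Our energy has the form of the one in his earlier paper \cite{Sp17} on $\partial_t^2\Psi=(1+\Psi)^P\Delta\Psi$, where a friction integral is again used to control the top-order errors.

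\item (\textbf{Weakly hyperbolic equations}) The inequality $|\nabla f|\lesssim\sqrt f$ is Glaeser's \cite{Gl}. Its use for commutator terms in degenerate energy estimates is classical and goes back at least to Oleinik \cite{Ol}. In the language of that theory, $b|\nabla u|\lesssim\sqrt{ub}$ is a Levi condition. Our contribution is the observation that, for \eqref{E:WAVE}, this condition holds automatically up to the blowup time.

\item (\textbf{Semilinear equations with derivative nonlinearities}) The substitution $e^{-\Phi}$ is the one in Nirenberg's example \cite{Kl}, where it linearizes $\partial_t^2\Phi-\Delta\Phi=(\partial_t\Phi)^2-|\nabla\Phi|^2$. Stable logarithmic blowup for semilinear equations with derivative-quadratic terms has recently been proved by spectral methods, in one dimension \cite{GLM,Go,LR} and in radial symmetry \cite{dPGM}. In those equations the wave speed is constant.
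\end{enumerate}

\subsection{Notation and standard inequalities}
We write $\partial_0=\partial_t$. The index $\mu$ ranges over $0,\dots,3$, the index $i$ over $1,2,3$, and $\alpha$ is a spatial multi-index. The array of spatial derivatives of order $k$ is $\nabla^kf$, and $\nabla^{[j,k]}f$ collects the orders from $j$ to $k$. Norms are taken over $\R^3$ at a fixed time unless a domain is indicated. We abbreviate
\[
[f]:=\|\nabla^2f\|_{H^3}.
\]
The constants in $C$, $\lesssim$ and $\Oh(\cdot)$ depend only on $\W$ and on an upper bound for $A+A_*^{-1}$, where $A$ and $A_*$ are the parameters of Subsect.~\ref{SS:DATA}.

For $f\in H^2(\R^3)$, Agmon's inequality reads
\begin{equation}\label{E:AGMON}
\|f\|_{L^\infty}^2\lesssim\|\nabla f\|_{L^2}\|\nabla^2f\|_{L^2}.
\end{equation}
If $f$ differs from a constant by an $H^5$ function, then
\begin{equation}\label{E:SOB}
\|\nabla^{[1,3]}f\|_{L^\infty}\lesssim[f],
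\qquad
\|\nabla f\|_{L^4}^2\lesssim\|f\|_{L^\infty}\|\nabla^2f\|_{L^2},
\end{equation}
by \eqref{E:AGMON} and the Gagliardo--Nirenberg inequality, respectively. We also use Moser's inequality \cite[Proposition 2.1]{Ma}. If $k\ge1$, if $U$ is a bounded vector-valued function that differs from a constant by an $H^k$ function, and if $F$ is $C^k$ near the closure of the range of $U$, then
\begin{equation}\label{E:MOSER}
\|\nabla^k(F(U))\|_{L^2}\le C_{F}\|\nabla^kU\|_{L^2}.
\end{equation}
Here $C_F$ depends only on $k$, on a bound for $\|U\|_{L^\infty}$, and on bounds for the derivatives of $F$ of orders $1,\dots,k$ on the range of $U$.

\section{Mathematical setup and the evolution equation}\label{S:SETUP}

\subsection{Assumptions on the weight}\label{SS:WEIGHT}
We assume that $\W$ is a positive $C^5$ function on $(-1/2,\infty)$ with $\W(0)=1$, and that
\begin{align}
&\W'(y)\le0, && y\ge0,\label{E:WMONO}\\
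&\Big|\Big\{(1+y)^2\frac{d}{dy}\Big\}^k\big[(1+y)\W(y)\big]\Big|\le C_k, && y>-1/2,\quad 0\le k\le5.\label{E:WBOUND}
\end{align}
In particular $\W\le2C_0$. These are the conditions (2.1.1)--(2.1.4) of \cite{Sp20}. We do not need the further condition (2.1.5) imposed there, namely $\W\lesssim|\W'|^{1/2}$ on $[1,\infty)$.

For $p>0$ and $q<p/2$ we set
\[
B(p,q):=p^{-1}\W(-q/p).
\]

\begin{lemma}[\textbf{Regularity of the coefficient}]\label{L:B}
For each $M\ge1$, the function $B$ and its derivatives of order at most five are bounded on
\[
K_M:=\{(p,q)\ |\ 0<p\le M,\ \ -M\le q\le p/3,\ \ p-q\ge M^{-1}\}.
\]
\end{lemma}

\begin{proof}
Put $z=(1+y)^{-1}$ and $G(z)=(1+y)\W(y)$. Since $\frac{d}{dz}=-(1+y)^2\frac{d}{dy}$, condition \eqref{E:WBOUND} says that $G,\dots,G^{(5)}$ are bounded on $(0,2)$. The claim follows from
\[
B(p,q)=\frac{1}{p-q}\,G\Big(\frac{p}{p-q}\Big).\qedhere
\]
\end{proof}

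\subsection{The renormalized solution variables}

\begin{definition}[\textbf{Solution variables}]
For a solution $\Phi$ of \eqref{E:WAVE}, let
\[
u:=e^{-\Phi},\qquad y:=\partial_t\Phi=-\frac{\partial_tu}{u},\qquad b:=B(u,\partial_tu),\qquad a:=ub=\W(y).
\]
The theorem will be stated in the variables of \cite{Sp20}, which are
\begin{equation}\label{E:SPECKVAR}
\I:=e^{\phi}u,\qquad \Psi_\mu:=\I\partial_\mu\Phi=-e^{\phi}\partial_\mu u,\qquad \I_\star(t):=\inf_{x\in\R^3}\I(t,x).
\end{equation}
Thus $\I$ is the solution of $\partial_t\I=-\I\partial_t\Phi$ with $\I|_{t=0}=1$.
\end{definition}

\begin{lemma}[\textbf{Evolution equations}]
We have
\begin{align}
\partial_t^2u&=b\,(u\Delta u-|\nabla u|^2),\label{E:U}\\
\partial_ta&=y^2\W'(y)+a\,(\partial_qB)(u,\partial_tu)\,(u\Delta u-|\nabla u|^2).\label{E:A}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{E:WAVE} says that $\partial_ty=y^2+a\Delta\Phi$. Hence $\partial_t^2u=-ua\Delta\Phi$ and $\partial_ta=\W'(y)(y^2+a\Delta\Phi)$. Now insert $\Delta\Phi=-u^{-2}(u\Delta u-|\nabla u|^2)$ and $(\partial_qB)(u,\partial_tu)=-u^{-2}\W'(y)$.
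\end{proof}

\section{Assumptions on the initial data and the bootstrap assumption}\label{S:DATA}

\subsection{Assumptions on the data}\label{SS:DATA}
We take $(\phi,\psi)\in H^6\times H^5$ with
\begin{equation}\label{E:DATA}
\|\nabla\phi\|_{H^5}+[\psi]\le\epsilon\le1,\qquad \|\psi\|_{L^\infty}\le A,\qquad \psi\ge-\tfrac14,\qquad A_*:=\max\psi>0 .
\end{equation}

\begin{lemma}[\textbf{Multiplication by $e^{\pm\phi}$}]\label{L:MULT}
Let $m=e^{\phi}$ or $m=e^{-\phi}$. Then $\|m-1\|_{L^\infty}+\|\nabla m\|_{H^5}\lesssim\epsilon$. Moreover, for $|\alpha|\le6$,
\begin{equation}\label{E:MULT}
\|\partial^\alpha(mg)-m\,\partial^\alpha g\|_{L^2}\lesssim\epsilon\Big(\|g\|_{W^{2,\infty}}+\sum_{3\le j<|\alpha|}\|\nabla^jg\|_{L^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{E:AGMON} and \eqref{E:MOSER}. The difference in \eqref{E:MULT} is a sum of products $\nabla^lm\,\nabla^jg$ with $l\ge1$ and $l+j=|\alpha|$. If $j\le2$, we estimate the product in $L^2\times L^\infty$. Otherwise $l\le3$, and we estimate it in $L^\infty\times L^2$, using \eqref{E:SOB}.
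\end{proof}

At $t=0$ we have $u=e^{-\phi}$, $\partial_tu=-e^{-\phi}\psi$ and $\partial_t^2u=-e^{-\phi}\W(\psi)\Delta\phi$. Lemma \ref{L:MULT} with $g=\psi$ therefore gives, at $t=0$,
\begin{gather}
u=1+\Oh(\epsilon),\qquad \partial_tu=-\psi+\Oh(\epsilon),\label{E:INITPOINT}\\
\|\nabla u\|_{H^5}+[\partial_tu]+\|\partial_t^2u\|_{L^\infty}\lesssim\epsilon,\qquad \|\nabla\partial_tu\|_{L^2}\lesssim\epsilon+\|\nabla\psi\|_{L^2}.\label{E:INITNORM}
\end{gather}

\subsection{The bootstrap assumption}\label{SS:BOOT}
We call a classical solution on a time interval $J$ \emph{regular} if $\Phi\in C(J,H^6)\cap C^1(J,H^5)$. The function $u-1$ then belongs to the same class, and $\partial_t^2u\in C(J,H^4)$.

In Sects.~\ref{S:ENERGY} and \ref{S:APRIORI}, $\Phi$ is a regular solution on $[0,\Tboot)$, where $\Tboot\le2A_*^{-1}$, and we assume that on this interval
\begin{equation}\label{E:BOOT}
[u]+[\partial_tu]+\|\partial_t^2u\|_{L^\infty}\le\delta .
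\end{equation}
The number $\delta\in(0,1]$ is fixed in Lemma \ref{L:RANGE}, and we take $\epsilon\le\delta$.

\subsection{Existence of initial data verifying the assumptions}\label{SS:EXIST}
Let $\phi_1,\psi_1\in C_c^\infty$ with $\psi_1>-1/4$ and $\max\psi_1>0$. For $\lambda\ge1$ put $\phi=\lambda^{-1}\phi_1$ and $\psi(x)=\psi_1(x/\lambda)$. The range of $\psi$ does not depend on $\lambda$, while $\|\nabla\phi\|_{H^5}+[\psi]$ is at most a constant times $\lambda^{-1/2}$. For large $\lambda$, Theorem \ref{T:MAIN} therefore applies to these data and to all data in an $H^6\times H^5$ neighborhood of them.

\begin{remark}[\textbf{Comparison of the hypotheses}]\label{R:DATA}
The data in \cite{Sp20} are compactly supported functions $\mathring\Psi_0=\psi$ and $\mathring\Psi_i=\partial_i\phi$. After subtracting a constant from $\phi$, they satisfy \eqref{E:DATA}, up to an absolute factor in $\epsilon$.

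Assumption (3.1.1a) of \cite{Sp20} also requires $\|\nabla\psi\|_{L^2}\le\epsilon^{-1/2}$. This extra requirement appears to be an oversight. By \eqref{E:AGMON} it forces $A_*\le C\epsilon^{1/4}$ with an absolute constant $C$, so for fixed $A_*$ it cannot be met once $\epsilon$ is small. We make no use of this observation. We drop the requirement, and we prove the theorem for the non-empty class just described.
\end{remark}

\section{The energy identity}\label{S:ENERGY}

\begin{definition}[\textbf{Energy and friction}]
We set
\begin{align*}
\E(t)&:=\sum_{2\le|\alpha|\le5}\int_{\R^3}\big\{(\partial^\alpha u)^2+(\partial_t\partial^\alpha u)^2+a|\nabla\partial^\alpha u|^2\big\}\,dx,\\
\D(t)&:=\sum_{2\le|\alpha|\le5}\int_{\R^3}y^2|\W'(y)|\,|\nabla\partial^\alpha u|^2\,dx .
\end{align*}
\end{definition}

Clearly $[u]+[\partial_tu]\lesssim\E^{1/2}$. By \eqref{E:INITNORM}, $\E(0)\lesssim\epsilon^2$.

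\begin{lemma}[\textbf{Basic energy identity}]\label{L:ID}
Let $w\in C_tH^1\cap C^1_tL^2$ solve $\partial_t^2w=a\Delta w+f$, with $f$ locally bounded in time with values in $L^2$. Then, in the time-integrated sense,
\begin{multline*}
\frac{d}{dt}\int_{\R^3}\big\{w^2+(\partial_tw)^2+a|\nabla w|^2\big\}\,dx\\
=\int_{\R^3}\big\{2\partial_tw\,(w+f-\nabla a\cdot\nabla w)+(\partial_ta)|\nabla w|^2\big\}\,dx .
\end{multline*}
\end{lemma}

\begin{proof}
Write the equation as $\partial_t^2w=\operatorname{div}(a\nabla w)+f-\nabla a\cdot\nabla w$. For spatially smooth $w$, multiply by $2\partial_tw$ and integrate by parts. In general, do this for a spatial mollification $Sw$ and pass to the limit. The function $a$ is Lipschitz on compact time intervals, so by Friedrichs' lemma the commutator $\operatorname{div}(aS\nabla w)-S\operatorname{div}(a\nabla w)$ tends to zero boundedly in $L^2$.
\end{proof}

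\section{A priori estimates}\label{S:APRIORI}

Throughout this section we assume \eqref{E:DATA} and \eqref{E:BOOT}.

\subsection{Pointwise estimates}

\begin{lemma}[\textbf{The range of the solution}]\label{L:RANGE}
There are $\delta$ and $M$, depending only on the bound for $A+A_*^{-1}$, such that $(u,\partial_tu)$ takes values in $K_M$. In particular $y\ge-1/3$. Moreover,
\begin{equation}\label{E:COEFF}
\|u\|_{W^{3,\infty}}+\|b\|_{W^{3,\infty}}+\|(\partial_qB)(u,\partial_tu)\|_{L^\infty}\lesssim1,\qquad [b]\lesssim\E^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=-\partial_tu$. Integrating $\partial_t^2u=\Oh(\delta)$ from \eqref{E:INITPOINT} gives $v=\psi+\Oh(\delta)$ and $u=1-t\psi+\Oh(\delta)$. Hence $u+|v|\lesssim1$, and
\[
u+tv=1+\Oh(\delta),\qquad v\ge-\tfrac14-C\delta .
\]
Take $\delta$ small. Where $v\ge0$, we have $(1+t)(u+v)\ge u+tv\ge\frac12$. Where $v<0$, we have $u\ge1-C\delta$, so that $v\ge-u/3$ and $u+v\ge\frac12$. Since $u>0$ and $t\le2A_*^{-1}$, this proves the first claim.

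Lemma \ref{L:B} now bounds $b$ and $\partial_qB$. Together with \eqref{E:MOSER}, it also gives $[b]\lesssim[u]+[\partial_tu]$. The rest of \eqref{E:COEFF} follows from \eqref{E:BOOT} and \eqref{E:SOB}.
\end{proof}

The next lemma is the key step of the paper.

\begin{lemma}[\textbf{The weight controls the dangerous coefficients}]\label{L:KEY}
We have
\begin{gather}
b|\nabla u|+u|\nabla b|\lesssim\sqrt a,\label{E:KEY}\\
y^2|\W'(y)|\lesssim1,\qquad \partial_ta+y^2|\W'(y)|\le Ca .\label{E:DTA}
\end{gather}
In particular $|\nabla a|\lesssim\sqrt a$.
\end{lemma}

\begin{proof}
We first recall Glaeser's argument. Suppose that $f\in C^2(\R^3)$, $f\ge0$, and $|\nabla^2f|\le L$ with $L>0$. Then
\[
0\le f(x+h)\le f(x)+h\cdot\nabla f(x)+\tfrac L2|h|^2 ,
\]
and the choice $h=-\nabla f(x)/L$ gives $|\nabla f|^2\le2Lf$.

By \eqref{E:COEFF}, this applies to $u$ and to $b$ with $L\lesssim1$. Therefore
\[
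b|\nabla u|+u|\nabla b|\lesssim b\sqrt u+u\sqrt b=(\sqrt b+\sqrt u)\sqrt a\lesssim\sqrt a .
\]

Next, $y^2|\W'(y)|=(\partial_tu)^2|\partial_qB|\lesssim1$. By \eqref{E:A} and \eqref{E:COEFF}, $\partial_ta\le y^2\W'(y)+Ca$. Where $y\ge0$, this is the second bound in \eqref{E:DTA}, because of \eqref{E:WMONO}. Where $-1/3\le y<0$, that bound follows because $a=\W(y)\gtrsim1$.
\end{proof}

\subsection{The inhomogeneous terms in the commuted equation}

\begin{lemma}[\textbf{Commutator estimate}]\label{L:COMM}
For $2\le|\alpha|\le5$, the function $f_\alpha:=\partial_t^2\partial^\alpha u-a\Delta\partial^\alpha u$ satisfies $\|f_\alpha\|_{L^2}\lesssim\E^{1/2}$.
\end{lemma}

\begin{proof}
Let $k=|\alpha|$. By \eqref{E:U} and the Leibniz rule, $f_\alpha$ is a linear combination of components of the products
\[
\nabla^jb\;\nabla^lu\;\nabla^nu,\qquad j+l+n=k+2,\quad j\le k,\quad l\le n\le k+1 .
\]
If $n=k+1$, then $j+l=1$. By \eqref{E:KEY}, the product is then pointwise $\lesssim\sqrt a\,|\nabla^{k+1}u|$, and the $L^2$ norm of this function is $\lesssim\E^{1/2}$.

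Otherwise all three orders are at most $5$. Their sum lies between $4$ and $7$, so the largest is at least $2$ and the other two are at most $3$. We put the factor of largest order in $L^2$ and the other two in $L^\infty$. By \eqref{E:COEFF}, the result is $\lesssim[u]+[b]\lesssim\E^{1/2}$.
\end{proof}

\subsection{The main a priori estimates}

\begin{proposition}[\textbf{The main a priori estimates}]\label{P:MAIN}
For $t\in[0,\Tboot)$,
\begin{equation}\label{E:MAIN}
\E(t)+\int_0^t\D(s)\,ds+\|\partial_t^2u(t)\|_{H^4}^2\lesssim\epsilon^2 .
\end{equation}
In particular, the left-hand side of \eqref{E:BOOT} is $\lesssim\epsilon$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:ID} to $w=\partial^\alpha u$ and sum over $2\le|\alpha|\le5$. Lemma \ref{L:COMM} bounds $f_\alpha$, and Lemma \ref{L:KEY} bounds $\nabla a$ and $\partial_ta$. We obtain
\[
\frac{d}{dt}\E+\D\le C\E .
\]
Since $\E(0)\lesssim\epsilon^2$ and $t\le2A_*^{-1}$, Gronwall's inequality bounds the first two terms in \eqref{E:MAIN}.

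For the third term it suffices to consider derivatives of orders $0$ and $4$. By \eqref{E:U}, \eqref{E:COEFF} and \eqref{E:SOB},
\[
\|\partial_t^2u\|_{L^2}\lesssim\|\Delta u\|_{L^2}+\|\nabla u\|_{L^4}^2\lesssim\E^{1/2}.
\]
For $|\alpha|=4$, Lemma \ref{L:COMM} and $a\lesssim\sqrt a$ give
\[
\|\partial^\alpha\partial_t^2u\|_{L^2}\le\|f_\alpha\|_{L^2}+\|a\Delta\partial^\alpha u\|_{L^2}\lesssim\E^{1/2}.\qedhere
\]
\end{proof}

\section{Local well-posedness}\label{S:LWP}

We use the following standard facts, which concern only the non-degenerate regime.

\begin{proposition}[\textbf{Local existence and domain of dependence}]\label{P:LWP}
\leavevmode
\begin{enumerate}
\item For every $R>0$ there is $\tau>0$ such that all data with $\|\phi\|_{H^6}+\|\psi\|_{H^5}\le R$ and $\psi\ge-1/3$ launch a regular solution of \eqref{E:WAVE} on $[0,\tau]$.
\item Let $c_0=\sup\sqrt{\W}$. If two classical solutions have the same data on a ball $B_r(x_0)$ at time $t_0$, then they agree on $\{t\ge t_0,\ |x-x_0|<r-c_0(t-t_0)\}$ for as long as both exist.
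\end{enumerate}
\end{proposition}

\begin{proof}
For $V=\nabla\Phi$, the pair $(y,V)$ is governed by the symmetric hyperbolic system
\begin{equation}\label{E:SYSTEM}
\W(y)^{-1}\partial_ty=\operatorname{div}V+\W(y)^{-1}y^2,\qquad \partial_tV=\nabla y .
\end{equation}
Part (1) is the $H^5$ local existence theorem for such systems \cite{Ka}, \cite[Chapter 2]{Ma}, followed by setting $\Phi=\phi+\int_0^ty\,ds$. For part (2), the difference $w$ of two solutions satisfies $|\partial_t^2w-\W(y)\Delta w|\le C'|\partial_tw|$ on compact sets, where $y$ belongs to either solution and $C'$ depends on the set. The usual energy estimate on cones then gives $w=0$.
\end{proof}

\section{The main theorem}\label{S:MAIN}

\begin{theorem}[\textbf{Stable ODE-type blowup}]\label{T:MAIN}
Let $\W$ be as in Subsect.~\ref{SS:WEIGHT}, and let the data satisfy \eqref{E:DATA}. Let $T=T_{(Lifespan)}$ be the supremum of the times up to which \eqref{E:WAVE} has a classical solution, and let $\I$, $\I_\star$, $\Psi_\mu$ be as in \eqref{E:SPECKVAR}. If $\epsilon$ is sufficiently small, depending only on $\W$ and on an upper bound for $A+A_*^{-1}$, then the following hold.

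\medskip\noindent\underline{\textbf{The lifespan}}.
We have $T=A_*^{-1}\{1+\Oh(\epsilon)\}$. The function $\I_\star$ is continuous and positive on $[0,T)$, and it tends to $0$ as $t\uparrow T$. Thus $T=\sup\{t>0\ |\ \inf_{[0,t)}\I_\star>0\}$.

\medskip\noindent\underline{\textbf{Estimates on $[0,T)$}}.
We have $\partial_t\Phi\ge-1/3$ and
\begin{gather}
\Psi_0=\psi+\Oh(\epsilon),\qquad \I=1-t\psi+\Oh(\epsilon),\qquad \I_\star=1-tA_*+\Oh(\epsilon),\label{E:TPOINT}\\
\|\nabla^{[1,3]}\Psi_0\|_{L^\infty}+\|\nabla^{[1,3]}\I\|_{L^\infty}+\|\Psi_i\|_{W^{2,\infty}}\lesssim\epsilon,\label{E:TINF}\\
[\Psi_0]+[\I]+\|\nabla\Psi_i\|_{H^3}+\|\W(\partial_t\Phi)^{1/2}\nabla^5\Psi_i\|_{L^2}\lesssim\epsilon,\label{E:TEN}\\
\|\partial_t\Psi_0\|_{H^4}+\|\nabla\partial_t\Psi_i\|_{H^3}\lesssim\epsilon,\label{E:TDT}\\
\|\nabla\Psi_0\|_{L^2}+\|\nabla\I\|_{L^2}+\|\Psi_i\|_{L^2}+\|\partial_t\Psi_i\|_{L^2}\lesssim\epsilon+\|\nabla\psi\|_{L^2},\label{E:TLOW}\\
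\int_0^T\!\!\int_{\{\I\le1/2\}}\I^{-2}|\W'(\partial_t\Phi)|\,\big\{|\nabla^{[2,5]}\Psi_i|^2+|\nabla^6\I|^2\big\}\,dx\,dt\lesssim\epsilon^2 .\label{E:TFRIC}
\end{gather}

\medskip\noindent\underline{\textbf{Regularity on $[0,T)$ and on $[0,T]$}}.
We have $\Psi_\mu\in C([0,T),H^5)$ and $\I-1\in C([0,T),H^6)$. These functions extend to $t=T$ in such a way that, for every $N<5$,
\begin{gather*}
\Psi_0\in L^\infty([0,T],H^5)\cap C([0,T],H^N),\\
\Psi_i\in C([0,T],H^4),\qquad \I-1\in C([0,T],H^5).
\end{gather*}

\medskip\noindent\underline{\textbf{Description of the blowup}}.
On $[0,T)\times\R^3$,
\begin{equation}\label{E:TBLOW}
\I\le\frac12\quad\Longrightarrow\quad\partial_t\Phi\ge\frac{A_*}{4\I}.
\end{equation}
The set $\{x\ |\ \I(T,x)=0\}$ is non-empty. At each of its points, $\partial_t\Phi(t,x)$ and $\Phi(t,x)$ tend to $+\infty$ as $t\uparrow T$. Every other point is the center of an open ball $\Omega$ such that $\partial_\mu\Phi\in C([0,T],H^5(\Omega))$.
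\end{theorem}

\begin{proof}
Let $[0,T)$ be the maximal interval on which a regular solution exists. We identify $T$ with the classical lifespan in Step 4.

\medskip\noindent\textbf{Step 1: The bootstrap and the pointwise estimates.}
The left-hand side of \eqref{E:BOOT} is continuous in time. It is at most $C\epsilon$ initially, by \eqref{E:INITNORM}. By Proposition \ref{P:MAIN}, it stays at most $C\epsilon$ for as long as \eqref{E:BOOT} holds and $t<2A_*^{-1}$. Choose $\epsilon$ with $C\epsilon<\delta$. Then \eqref{E:BOOT}, and hence all the results of Sect.~\ref{S:APRIORI}, hold for $t<\min\{T,2A_*^{-1}\}$.

Integrating $\partial_t^2u=\Oh(\epsilon)$ from \eqref{E:INITPOINT} and multiplying by $e^\phi=1+\Oh(\epsilon)$ gives \eqref{E:TPOINT} for these times. Since $\I_\star\ge0$, they all satisfy $tA_*\le1+C\epsilon$. Consequently
\[
T\le A_*^{-1}(1+C\epsilon)<2A_*^{-1},
\]
and the estimates hold on all of $[0,T)$.

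By \eqref{E:TPOINT}, $\I+t\Psi_0=1+\Oh(\epsilon)$. So $\I\le1/2$ implies $t\Psi_0\ge1/2-C\epsilon$, and therefore $\Psi_0\ge A_*/4$. As $\partial_t\Phi=\Psi_0/\I$, this is \eqref{E:TBLOW}.

\medskip\noindent\textbf{Step 2: The Sobolev estimates.}
Up to sign, the functions $\I,\Psi_0,\Psi_i,\partial_t\Psi_0,\partial_t\Psi_i$ equal $e^\phi g$ with
\[
g=u,\quad\partial_tu,\quad\partial_iu,\quad\partial_t^2u,\quad\partial_i\partial_tu .
\]
For $|\alpha|$ at most $6,5,5,4,4$ respectively, the expression in parentheses in \eqref{E:MULT} is $\lesssim1$, by \eqref{E:MAIN}, \eqref{E:SOB} and Lemma \ref{L:RANGE}. In each case, therefore,
\begin{equation}\label{E:TRANSFER}
\partial^\alpha(e^\phi g)=e^\phi\partial^\alpha g+h,\qquad\|h\|_{L^2}\lesssim\epsilon .
\end{equation}
Since $a\lesssim1$, the bounds \eqref{E:TEN} and \eqref{E:TDT} follow from \eqref{E:TRANSFER} and \eqref{E:MAIN}. The bound \eqref{E:TINF} then follows from \eqref{E:AGMON}.

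On $\{\I\le1/2\}$, \eqref{E:TBLOW} and \eqref{E:DTA} give $\I^{-2}|\W'(y)|\lesssim y^2|\W'(y)|\lesssim1$. Hence \eqref{E:TFRIC} follows from \eqref{E:TRANSFER} and the bound for $\int\D$.

Finally, integrating $\|\nabla\partial_t^2u\|_{L^2}\lesssim\epsilon$ in time from \eqref{E:INITNORM} gives $\|\nabla\partial_tu\|_{L^2}+\|\nabla u\|_{L^2}\lesssim\epsilon+\|\nabla\psi\|_{L^2}$. With \eqref{E:TRANSFER}, this is \eqref{E:TLOW}.

\medskip\noindent\textbf{Step 3: Regularity.}
Since $e^\phi-1\in H^6$, multiplication by $e^\phi$ is bounded on $H^k$ for $k\le6$. The claims on $[0,T)$ thus follow from the regularity of $\Phi$.

By \eqref{E:MAIN}, $\partial_tu$ is Lipschitz on $[0,T)$ with values in $H^4$. As $[\partial_tu]$ is bounded, $\partial_tu$ is also bounded in $H^5$. Hence $u-1$ is Lipschitz with values in $H^5$. Both functions therefore extend continuously to $t=T$, in $H^4$ and $H^5$ respectively. The $H^5$ bound for $\partial_tu$ persists at $t=T$ by weak compactness, and interpolation gives continuity in $H^N$ for $N<5$. Multiplying by $e^\phi$ proves the claims on $[0,T]$. In particular $\I_\star$ is continuous on $[0,T]$. It is positive on $[0,T)$, because $\Phi(t,\cdot)$ is bounded for each $t<T$.

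\medskip\noindent\textbf{Step 4: The vanishing of $\I$ and the blowup.}
Let $\Omega$ be $\R^3$ or a ball, and suppose that $\I$ has a positive lower bound on $[0,T)\times\Omega$. On this set $y=\Psi_0/\I$ stays in a compact subset of $[-1/3,\infty)$, so $a=\W(y)$ has a positive lower bound too. The energy then bounds $\nabla^6u$ in $L^2(\Omega)$. Together with Step 3, this shows that
\begin{equation}\label{E:LOCAL}
(\Phi,\partial_t\Phi)=(-\ln u,\,-\partial_tu/u)\ \text{ is bounded in }H^6(\Omega)\times H^5(\Omega)\text{ for }t<T .
\end{equation}

If $\I_\star(T)$ were positive, \eqref{E:LOCAL} would hold with $\Omega=\R^3$. Proposition \ref{P:LWP}, applied at a time close to $T$, would then continue the regular solution past $T$, contrary to maximality. Hence $\I_\star(T)=0$, and \eqref{E:TPOINT} gives $TA_*=1+\Oh(\epsilon)$.

Since $\I(T,x)\to1$ as $|x|\to\infty$, the infimum $\I_\star(T)=0$ is attained. At every zero of $\I(T,\cdot)$ we have $\partial_t\Phi\to\infty$ by \eqref{E:TBLOW}, and $\Phi=\phi-\ln\I\to\infty$. By the uniqueness in Proposition \ref{P:LWP}, no classical solution exists past $T$. So $T$ is the classical lifespan.

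\medskip\noindent\textbf{Step 5: Regularity at the remaining points.}
Let $\I(T,x_0)>0$. By continuity, \eqref{E:LOCAL} applies on some ball $B_{3r}(x_0)$. Take $\chi\in C_c^\infty(B_{3r}(x_0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2r}(x_0)$. The data $(\chi\Phi,\chi\partial_t\Phi)|_{t=t_0}$ satisfy the hypotheses of Proposition \ref{P:LWP}(1) uniformly in $t_0<T$. They therefore launch regular solutions on $[t_0,t_0+\tau]$, with $\tau$ independent of $t_0$.

Choose $t_0$ with $T-t_0<\min\{\tau,r/c_0\}$. By Proposition \ref{P:LWP}(2), the corresponding solution agrees with $\Phi$ on $[t_0,T)\times B_r(x_0)$. Hence $\partial_\mu\Phi\in C([0,T],H^5(B_r(x_0)))$.
\end{proof}

\begin{remark}[\textbf{Comparison of the conclusions}]\label{R:COMPARE}
The remaining assertions of \cite[Theorem 7.1]{Sp20} are special cases of those above.
\begin{itemize}
\item From \eqref{E:TPOINT} we get $\Psi_0\ge-5/16$, $|\Psi_0|\le A+C\epsilon$ and $\I\le1+2A_*^{-1}A+C\epsilon$.
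\item From \eqref{E:TBLOW} we get $\partial_t\Phi\ge1$ wherever $\I\le\frac14\min\{1,A_*\}$. The friction integrals of \cite{Sp20} are taken over this set, so they are bounded by \eqref{E:TFRIC}.
\item The other energy bounds follow from \eqref{E:TEN}--\eqref{E:TLOW} and $\W\lesssim1$. In \cite{Sp20} the squares of the norms in \eqref{E:TLOW} carry a factor $\epsilon^3$, and these products are $\lesssim\epsilon^2$ whenever $\|\nabla\psi\|_{L^2}\le\epsilon^{-1/2}$.
\end{itemize}
\end{remark}

\begin{remark}[\textbf{Data that are not gradients}]
One could read \cite{Sp20} as allowing arbitrary compactly supported data $V_i|_{t=0}=\mathring\Psi_i$ for the system \eqref{E:SYSTEM}, with $\|\mathring\Psi_i\|_{H^5}\le\epsilon$. This case is covered as well. Put $\phi=\Delta^{-1}\sum_i\partial_i\mathring\Psi_i$. Its Fourier transform is bounded by a multiple of $|\xi|^{-1}$ near $\xi=0$, so $\phi\in H^6$. The field $\rho_i=\mathring\Psi_i-\partial_i\phi$ is divergence-free, and $\|\nabla\phi\|_{H^5}+\|\rho\|_{H^5}\lesssim\epsilon$.

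If $\Phi$ is the solution with data $(\phi,\psi)$, then $(\partial_t\Phi,\nabla\Phi+\rho)$ solves \eqref{E:SYSTEM}. The functions $\I$ and $\Psi_0$ are unchanged, and $\Psi_i$ gains the term $\I\rho_i$. This term lies in $C([0,T],H^5)$. By \eqref{E:TPOINT}--\eqref{E:TEN} and the Leibniz rule, it and its time derivative $-\Psi_0\rho_i$ are $\Oh(\epsilon)$ in $H^5$. The weights in \eqref{E:TEN} and \eqref{E:TFRIC} are bounded, so every conclusion persists.
\end{remark}

\end{document}
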